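\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\GEN}{1\text{-}\mathrm{GEN}}
\newcommand{\FIP}{\mathrm{FIP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\lex}{<_{\mathrm{lex}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[One chain suffices]{One chain suffices: a short proof that the
intersection principles collapse over $\mathsf{RCA}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cintioli recently proved that, over $\RCA$, the pairwise intersection
principle $2\IP$ implies the existence of Cohen $1$-generics, and hence is
equivalent to the finite intersection principle. We give a short proof.
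We apply $2\IP$ to the cones of the binary tree together with a single chain
of open sets, defined by comparing sequences of hitting times
lexicographically.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{family} is a sequence of subsets of $\N$, not all empty.
A \emph{subfamily} is a sequence of members of the family, with repetitions
allowed. The \emph{finite intersection principle} $\FIP$ says that every
family has a subfamily that is inclusion-maximal subject to the following
condition: any finitely many (at least two) distinct members have a common
element. For $n\ge2$, the principle $n\IP$ is the same statement with the
condition imposed on exactly $n$ distinct members.

A real $Y\in2^\N$ \emph{meets} a set $W$ of binary strings if some prefix of
$Y$ is in $W$. It \emph{avoids} $W$ if some prefix of $Y$ has no extension in
$W$. It is \emph{$1$-generic relative to $X$} if it meets or avoids every
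$X$-c.e.\ set of strings. The principle $\GEN$ says that such a $Y$ exists
for every $X$.

\subsection*{Previous results}
The following implications are provable in $\RCA$.
\begin{itemize}
\item[(A)] $\FIP\to n\IP$ and $(n+1)\IP\to n\IP$, for each fixed $n\ge2$
(Dzhafarov and Mummert \cite[Section~2]{DM}).
\item[(B)] $\GEN\to\FIP$ (Diamondstone, Downey, Greenberg and Turetsky
\cite{DDGT}; see \cite[Proposition~5.4]{CDI} for the statement in $\RCA$).
\end{itemize}
The difficult direction is to obtain a generic from an intersection
principle. Cholak, Downey and Igusa \cite{CDI} proved $\FIP\to\GEN$ in
$\RCA$. They also proved $2\IP\to\GEN$ in $\RCA+I\Sigma^0_2$, by a priority
construction. Whether $\RCA$ suffices was left open
(\cite[Question~1]{CDI}, \cite[Question~9.10.26]{DMbook}) until Cintioli
proved the following theorem.

\begin{theorem}[Cintioli \cite{C}]\label{thm:main}
$\RCA$ proves $2\IP\to\GEN$. Consequently, $\RCA$ proves that $\FIP$, $2\IP$
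and $\GEN$ are equivalent, and that they are equivalent to $n\IP$ for each
fixed $n\ge2$.
\end{theorem}

\subsection*{What is new}
We give a simpler proof of Theorem~\ref{thm:main}. To our knowledge, the
proof in \cite{C} is the only earlier one. It attaches a separate system of
c.e.\ sets to every node $\nu$ of the binary tree, depending on the
requirements met by $\nu$. These systems are then reconciled by a projection
lemma, a nesting lemma, and a Helly lemma for possibly nonstandard finite
families. A coding by stages turns the result into a computable family.

We replace all these systems by \emph{one chain}. If $t_e(\tau)$ is the time
at which the string $\tau$ is seen to meet the $e$th c.e.\ set, the chain
consists of the sets
\[
 \{\tau:(t_0(\tau),\dots,t_{n-1}(\tau))\lex\alpha\},
 \qquad \alpha\in(\N\cup\{\infty\})^n,\quad n\in\N .
\]
These sets are decidable, and any two are comparable because the
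lexicographic order is linear. So there is no node parameter, no projection
lemma, no Helly lemma and no coding by stages. The proof splits into a general
fact about arbitrary chains (Lemma~\ref{lem:path}) and a calculation with this
particular chain, which does not mention intersection principles
(Lemma~\ref{lem:chain}).

We keep several earlier ideas. Reading a path off the cones, truncating a
c.e.\ set when a program halts, and showing that either the path is generic
or the jump can be decoded all come from \cite{CDI}. The use of nested sets
comes from \cite{C}. So does the observation that a maximal subfamily makes
density along the path a $\Sigma^0_1$ property, which can then be minimized
in $\RCA$. Marking sets by even numbers comes from \cite{DM}.

The proof of $2\IP\to\GEN$ uses no result from these papers. As in \cite{C},
we use (A) and (B) only to close the cycle of implications.

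\subsection*{Conventions}
We work in $\RCA$. We use its standard consequences: primitive recursion,
$\Sigma^0_1$ bounding, bounded $\Sigma^0_1$ comprehension, and hence the
$\Sigma^0_1$ least number principle \cite[Section~II.3]{S}. A property of $n$
\emph{is $\Sigma^0_1$} if there is a set $R$ such that, for all $n$, the
property is equivalent to $\exists m\,\langle n,m\rangle\in R$.

Strings are finite binary strings, identified with their codes. We write
$\lambda$ for the empty string, $\sigma\preceq\tau$ if $\tau$ extends or
equals $\sigma$, and $\sigma\prec Y$ if $\sigma$ is a prefix of $Y$. The
\emph{cone} of $\sigma$ is $C_\sigma=\{\tau:\sigma\preceq\tau\}$. A set of
strings is \emph{open} if it is closed under extension. It is \emph{dense
along $Y$} if it intersects $C_\sigma$ for every $\sigma\prec Y$.
A \emph{chain} is a sequence of open sets, any two of which are comparable
under inclusion. The sequence need not be monotone, and its terms may be
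empty.

\section{Cones and an arbitrary chain}

\begin{lemma}[$\RCA+2\IP$]\label{lem:path}
For every chain $(U_n)_{n\in\N}$ there is a real $Y$ such that
``$U_n$ is dense along $Y$'' is a $\Sigma^0_1$ property of $n$.
\end{lemma}

\begin{proof}
Let $A_0=C_\lambda,A_2,A_4,\dots$ list the cones, and let $A_{2n+1}=U_n$.
We first discard the empty sets and mark the others. Put
$p(\langle i,x\rangle)=i$ if $x\in A_i$, and let $p$ take the value $0$
elsewhere. Then $p$ enumerates the $i$ with $A_i\neq\varnothing$. Let
\[
 D_k=\{2k\}\cup\{2x+1:x\in A_{p(k)}\}.
\]
The $D_k$ are nonempty and pairwise distinct, and $D_k$ intersects $D_l$ if
and only if $A_{p(k)}$ intersects $A_{p(l)}$.

By $2\IP$, let $(E_r)$ be a maximal pairwise intersecting subfamily of
$(D_k)$. Call $A_i$ \emph{selected} if
$\exists k\,\exists r\,(p(k)=i\wedge 2k\in E_r)$. This is a $\Sigma^0_1$
property of $i$. Pairwise intersection and maximality give the two directions
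of
\begin{equation}\label{eq:sel}
 A_i\text{ is selected}\iff
 A_i\text{ is nonempty and intersects every selected set.}
\end{equation}
In particular, $C_\lambda$ is selected, and so is every $A_i$ that includes a
selected set.

We claim that if $C_\sigma$ is selected, then so is $C_{\sigma0}$ or
$C_{\sigma1}$. Suppose not. By \eqref{eq:sel} there are selected sets
$P_0,P_1$ with $P_b\cap C_{\sigma b}=\varnothing$, and both intersect
$C_\sigma$. If $P_b$ were a cone, it would be included in $C_{\sigma(1-b)}$,
which would then be selected. So $P_0$ and $P_1$ both belong to the chain.
The smaller of the two is disjoint from $C_{\sigma0}\cup C_{\sigma1}$. Being
open, it is disjoint from $C_\sigma$, a contradiction.

By $\Sigma^0_1$ induction, there are strings $\sigma$ of every length with
$C_\sigma$ selected. Any two such strings are comparable, because their cones
intersect. They are therefore the prefixes of a real $Y$, which exists by
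$\Delta^0_1$ comprehension.

If $U_n$ is selected, it intersects every selected cone, so it is dense along
$Y$. Conversely, if $U_n$ is dense along $Y$, it intersects every selected
cone. Being nonempty, it also intersects every nonempty member of the chain.
So it is selected, by \eqref{eq:sel}.
\end{proof}

\section{The lexicographic chain}

\begin{lemma}[$\RCA$]\label{lem:chain}
For every $X$ there is an $X$-computable chain $(U_n)_{n\in\N}$ such that the
following holds for every real $Y$. If ``$U_n$ is dense along $Y$'' is a
$\Sigma^0_1$ property of $n$, then either $Y$ is $1$-generic relative to $X$
or the jump $X'$ exists.
\end{lemma}

\begin{proof}
Let $W_0,W_1,\dots$ list the $X$-c.e.\ sets of strings, and let $K$ be the
halting problem relative to $X$. These are $\Sigma^0_1$ predicates, not
assumed to exist as sets. Let $W_{e,s}$ and $K_s$ be their usual finite
approximations, increasing in $s$.

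\medskip\noindent\emph{The chain.}
Let $\infty$ be a symbol greater than every number, and let
$\min\varnothing=\infty$. Define
\[
 t_e(\tau)=\min\{s\le|\tau|:W_{e,s}\text{ contains a prefix of }\tau\res s\},
 \qquad
 T_n(\tau)=(t_0(\tau),\dots,t_{n-1}(\tau)).
\]
These functions are $X$-computable. Directly from the definition,
\begin{equation}\label{eq:time}
 \text{if }\sigma\preceq\tau,\text{ then either }\ t_e(\tau)=t_e(\sigma)
 \ \text{ or }\ |\sigma|<t_e(\tau)<t_e(\sigma)=\infty .
\end{equation}
For each finite sequence $\alpha$ with entries in $\N\cup\{\infty\}$, put
\[
 B_\alpha=\{\tau:T_{|\alpha|}(\tau)\lex\alpha\},
\]
where $\lex$ is the strict lexicographic order. By \eqref{eq:time}, extending
$\tau$ never increases any $t_e(\tau)$, so $B_\alpha$ is open. Appending
zeros to $\alpha$ does not change $B_\alpha$, since no entry is less than
$0$. For sequences of equal length, $\alpha\lex\gamma$ implies
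$B_\alpha\subseteq B_\gamma$. Hence any two of the sets $B_\alpha$ are
comparable.

Write $h(j)=\min\{s:j\in K_s\}$, so that $h(j)=\infty$ exactly when
$j\notin K$. This is only notation: $h$ need not exist as a function. The
relation $t<h(j)$ is nevertheless $X$-decidable, since it says that $t$ is
finite and $j\notin K_t$. Because $\lex$ is strict, this is the only test
involving $h(j)$ that is needed to decide whether
$\tau\in B_{\alpha\cat h(j)}$. So there is an $X$-computable chain $(U_n)$
that lists all the sets $B_\alpha$, indexed by $\alpha$, and all the sets
$B_{\alpha\cat h(j)}$, indexed by the pair $(\alpha,j)$.

\medskip\noindent\emph{Choosing a coordinate.}
Suppose that density of $U_n$ along $Y$ is $\Sigma^0_1$, and that $Y$ neither
meets nor avoids $W_a$. We show that $X'$ exists.

By bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding, there is
$\sigma_0\prec Y$ so long that $t_i(\sigma_0)<\infty$ for every $i\le a$ such
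that $Y$ meets $W_i$. Let $\alpha=T_{a+1}(\sigma_0)$. For $i\le a$, we then
have $\alpha(i)=\infty$ if and only if $Y$ does not meet $W_i$. By
\eqref{eq:time},
\begin{equation}\label{eq:below}
 t_i(\tau)\le\alpha(i)\qquad\text{for all }\tau\succeq\sigma_0
 \text{ and }i\le a .
\end{equation}
Since $Y$ neither meets nor avoids $W_a$, every prefix of $Y$ has an
extension $\tau\succeq\sigma_0$ with $t_a(\tau)<\infty=\alpha(a)$. By
\eqref{eq:below}, such a $\tau$ lies in $B_\alpha$. Thus $B_\alpha$ is dense
along $Y$, whereas $B_{\alpha\res0}=\varnothing$ is not. By the $\Sigma^0_1$
least number principle, there is $e\le a$ such that $B_{\alpha\res(e+1)}$ is
dense along $Y$ and $B_{\alpha\res e}$ is not.

Put $\beta=\alpha\res e$, and choose $\sigma_1$ with
$\sigma_0\preceq\sigma_1\prec Y$ that has no extension in $B_\beta$. By
\eqref{eq:below}, every $\tau\succeq\sigma_1$ has $T_e(\tau)=\beta$. Hence
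\begin{equation}\label{eq:local}
 \tau\in B_{\beta\cat k}\iff t_e(\tau)<k
 \qquad\text{for all }\tau\succeq\sigma_1\text{ and }k\in\N\cup\{\infty\}.
\end{equation}

\medskip\noindent\emph{Decoding the jump.}
We claim that $B_{\beta\cat k}$ is dense along $Y$ if and only if $k=\infty$.

By the choice of $e$, the set $B_{\beta\cat\alpha(e)}$ is dense along $Y$. By
\eqref{eq:local}, some $\tau\succeq\sigma_1$ therefore has
$t_e(\tau)<\alpha(e)=t_e(\sigma_0)$. By \eqref{eq:time}, this forces
$\alpha(e)=\infty$. So $B_{\beta\cat\infty}$ is dense along $Y$, and $Y$ does
not meet $W_e$.

Now let $k$ be finite, and take $\sigma$ with $\sigma_1\preceq\sigma\prec Y$
and $|\sigma|\ge k$. Since $Y$ does not meet $W_e$, we have
$t_e(\sigma)=\infty$. By \eqref{eq:time}, every $\tau\succeq\sigma$ has
$t_e(\tau)>k$. So $\sigma$ has no extension in $B_{\beta\cat k}$, by
\eqref{eq:local}. This proves the claim.

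Taking $k=h(j)$, we obtain, for every $j$,
\[
 j\notin K\iff B_{\beta\cat h(j)}\text{ is dense along }Y .
\]
The set on the right is listed in the chain under the index $(\beta,j)$, so
the right side is a $\Sigma^0_1$ property of $j$. Thus $K$ and its complement
are both $\Sigma^0_1$, and $X'=K$ exists by $\Delta^0_1$ comprehension.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $2\IP$ and fix $X$. Apply Lemma~\ref{lem:path} to the chain of
Lemma~\ref{lem:chain}. Either the resulting real $Y$ is $1$-generic relative
to $X$, or $X'$ exists.

In the second case we use the usual finite extension construction. Let
$\rho_0=\lambda$. If $\rho_e$ has an extension in $W_e$, let
$\rho_{e+1}=\tau0$, where $\tau$ is the first such extension enumerated.
Otherwise let $\rho_{e+1}=\rho_e0$. The step
$(e,\rho_e)\mapsto\rho_{e+1}$ is a total $X'$-computable function, so the
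sequence $(\rho_e)$ exists by primitive recursion. Since $|\rho_e|\ge e$, the
real $G=\bigcup_e\rho_e$ exists by $\Delta^0_1$ comprehension. Step $e$
ensures that $G$ meets or avoids $W_e$, so $G$ is $1$-generic relative
to $X$.

This proves $2\IP\to\GEN$ in $\RCA$. Together with (A) and (B), it gives the
cycle
\[
 \GEN\to\FIP\to n\IP\to2\IP\to\GEN
\]
for each fixed $n\ge2$.
\end{proof}

\begin{remark}
The proof applies $2\IP$ once, to an $X$-computable family of nonempty,
pairwise distinct sets. So it does not matter whether ``distinct'' in $2\IP$
refers to sets or to indices, or whether a solution lists sets or indices.

Moreover, for every solution $E$, the join $X\oplus E$ computes $Y$, and it
computes $X'$ if $Y$ is not $1$-generic relative to $X$. Taking
$X=\varnothing$ recovers, without a priority construction, the theorem of
\cite{CDI} that some computable instance of $2\IP$ has only solutions that
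compute $1$-generics.
\end{remark}

\end{document}
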